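\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\len}{\operatorname{len}}

\title[$A_\infty$-structures on graded gentle algebras]{$A_\infty$-structures on graded gentle algebras and intrinsic formality}
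\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary field, we classify up to quasi-isomorphism all $A_\infty$-algebras whose cohomology is a given graded gentle algebra, and we compute their Hochschild cohomology. This includes the Fukaya categories of Haiden--Katzarkov--Kontsevich for surfaces without stops. As an application we characterise the intrinsically formal graded gentle algebras with no additional hypothesis: they are exactly those which satisfy Kadeishvili's criterion. This corrects a criterion of Opper and disproves its conjectured extension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent A dg or $A_\infty$-algebra is determined up to quasi-isomorphism by its cohomology $A$ together with a minimal $A_\infty$-structure on $A$. To recognise a triangulated category from the graded endomorphism algebra of a generator, one therefore needs to know these structures. The best case is that $A$ is \emph{intrinsically formal}, meaning that every $A_\infty$-algebra with cohomology $A$ is quasi-isomorphic to $A$. Kadeishvili \cite{Ka} showed that this holds if $\HH^{n,2-n}(A,A)=0$ for all $n\geq 3$. In general his condition is not necessary, and Hochschild cohomology alone does not classify the minimal structures.

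Gentle algebras \cite{AS} arise, in graded form, as the cohomology of generators of Fukaya categories of surfaces \cite{Bo,HKK,LP}. Their Hochschild cohomology was computed in \cite{CSSS} in the ungraded case, and by Opper \cite{Op} and Bian--Schroll--Solotar--Wang--Wen \cite{BSSWW} in the graded case. Opper used his computation to give a criterion for intrinsic formality under an additional hypothesis, which he expected to be unnecessary. We settle this question by classifying all minimal structures.

Let $A=\kk Q/I$ be a graded gentle algebra and $\Sigma_A$ its surface. A boundary component $B$ either carries stops, or is fully marked, or is unmarked. It has a winding number $\omega(B)$. It also has a \emph{length} $l(B)$, which counts the arrows in the chains of relations running along $B$ and which depends on $A$, not only on the surface. Section~\ref{sec:gentle} has the definitions. We call $B$ \textbf{active} if it is of one of the following types:
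\begin{itemize}
\item[(I)] $B$ has exactly one stop, $\omega(B)=1$ and $l(B)\geq 3$;
\item[(II)] $B$ is unmarked, $\omega(B)=2$ and $l(B)\geq 3$;
\item[(III)] $B$ is unmarked, $\omega(B)=1$ and $l(B)\geq 2$.
\end{itemize}
A \textbf{decoration} of $A$ assigns an element of $\{0,1\}$ to each component of type (I) or (II), and an isomorphism class of two-dimensional unital $\kk$-algebras to each component of type (III). We write $\Aut(Q,I)$ for the finite group of automorphisms of $Q$ which preserve degrees and relations. In the following theorems the field $\kk$ is arbitrary, and $A$ need not be homologically smooth or proper.

\begin{Introthm}\label{thmA}
Let $A=\kk Q/I$ be a graded gentle algebra.
\begin{enumerate}
\item The gauge equivalence classes of minimal $A_\infty$-structures on $A$ are in bijection with $\prod_{B\text{ active}}\cM_B$. Here $\cM_B=\kk$ in types \textup{(I)} and \textup{(II)}. In type \textup{(III)}, $\cM_B$ is the set of monic quadratic polynomials in $\kk[X]$ modulo translations of $X$.
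\item The quasi-isomorphism classes of $A_\infty$-algebras with cohomology isomorphic to $A$ are in bijection with the $\Aut(Q,I)$-orbits of decorations of $A$.
\end{enumerate}
\end{Introthm}

\noindent Over an algebraically closed field a decoration is just a set of active components, so there are finitely many quasi-isomorphism classes. Our second result extends the description of Hochschild cohomology in \cite[Theorem A]{Op} from $A$ to all of these $A_\infty$-algebras. Call an active component \textbf{filled} if its decoration is $1$ or a separable algebra.

\begin{Introthm}\label{thmB}
Let $\cA$ be an $A_\infty$-algebra with cohomology $A$. Let $\Sigma'$ be obtained from $\Sigma_A$ by gluing a disc to every filled component. Then $\HH^\bullet(\cA,\cA)$ has a (Schauder) basis consisting of
\begin{itemize}
\item the unit, and a basis of $\Ho^1(\Sigma',\kk)$ in degree $1$;
\item one class of degree $\omega(B)+1$ for each component $B\subseteq\partial\Sigma'$ with exactly one stop;
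\item two classes, of degrees $j\omega(B)$ and $j\omega(B)+1$, for each component $B\subseteq\partial\Sigma'$ without stops and each $j\geq1$ such that $j\omega(B)$ is even or $\chr\kk=2$.
\end{itemize}
\end{Introthm}

\noindent This applies to the Fukaya categories of \cite{HKK} whether or not the surface has a stop (Corollary~\ref{cor:fuk}). It is a statement about graded vector spaces: we do not determine the product or the bracket on $\HH^\bullet(\cA,\cA)$. Our last result concerns intrinsic formality.

\begin{Introthm}\label{thmC}
For a graded gentle algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is intrinsically formal;
\item $\HH^{n,2-n}(A,A)=0$ for all $n\geq3$;
\item $\Sigma_A$ has no active boundary component.
\end{enumerate}
\end{Introthm}

\noindent By \cite[Theorem C]{Op}, in the absence of certain components with one stop, $A$ should be intrinsically formal exactly when no unmarked component has winding number $2$. The hypothesis is conjectured to be superfluous in \cite[Remark 4.2]{Op}. Small examples in Section~\ref{sec:formal} show that the conjecture is false, that both implications of that theorem need correction, and that intrinsic formality of gentle algebras is not a derived invariant. We also show that the equivalence of (1) and (2) already fails for string algebras.

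\medskip
\noindent For certain algebras with components of type (II), parametrisations as in Theorem~\ref{thmA}(1) go back to \cite{AAEKO,Bo}. The closest general result is due to Barmeier--Schroll--Wang \cite{BSW}. In characteristic zero they compute $\HH^2$ of partially wrapped Fukaya categories and construct a semi-universal family of deformations, in which boundary components become smooth points or orbifold points. Our three types are those of their components whose classes have arity at least three. For punctured surfaces over $\mathbb{C}$, the Hochschild cohomology in Corollary~\ref{cor:fuk} was computed in \cite{BK,vdK}, where gradings of topological origin are also used.

Our proofs rest on one observation. Hochschild classes of $A$ have weights in $\Ho_1(\Sigma_A,\mathbb Z)$ which are multiples of boundary classes, and the boundary classes of negative degree are linearly independent. This forces different boundary components to contribute independently.

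\subsection*{Notation}
Quivers $Q=(Q_0,Q_1)$ are finite and connected and have at least one arrow. Paths are composed from right to left. We write $e_x$ for the trivial path at $x$, and $l(p)$ and $|p|$ for the length and the degree of a path $p$. We put $\mathbb N=\{0,1,2,\dots\}$.

\section{Gentle algebras and their surfaces}\label{sec:gentle}

\subsection{Paths and anti-paths}
Let $Q$ be a quiver with $\mathbb Z$-graded arrows and let $I\subseteq \kk Q$ be generated by paths of length two. The algebra $A=\kk Q/I$ is \textbf{graded gentle} if every vertex has at most two incoming and at most two outgoing arrows, and every arrow has, on each side, at most one composable arrow whose product with it lies in $I$ and at most one whose product with it does not. We write $E=\kk Q_0$, and $J\subseteq A$ for the ideal generated by the arrows.

A path $\alpha_1\cdots\alpha_r$ in $Q$ is a \textbf{path of $A$} if no $\alpha_i\alpha_{i+1}$ lies in $I$, and an \textbf{anti-path} if all of them do. Trivial paths and arrows are both. A non-trivial closed path of $A$ (resp.\ anti-path) is \textbf{complete} if its square is again a path of $A$ (resp.\ an anti-path). It is then a power of a primitive one, in which no arrow is repeated.

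A \textbf{pair} $(p,q)$ consists of an anti-path $p$ and a parallel path $q$ of $A$. Its \textbf{extensions} are the pairs of the form $(\alpha p,\alpha q)$ or $(p\alpha,q\alpha)$ with $\alpha\in Q_1$. A pair is \textbf{reduced} if it is not an extension.

Let $\Lambda=\mathbb Z^{Q_1}$. The \textbf{weight} $[p]\in\Lambda$ of a path is the sum of its arrows. Degree and length extend to linear forms $|\cdot|$ and $\len$ on $\Lambda$.

\subsection{Boundary components}
We recall the surface of \cite{HKK,LP,OPS} in the form we need. Give each vertex four slots in the cyclic order $i_1,o_1,i_2,o_2$. Place the incoming arrows in the slots $i_a$ and the outgoing arrows in the slots $o_b$, at most one per slot, so that entering through $i_a$ and leaving through $o_b$ is a relation exactly when $a\neq b$. This makes $Q$ a ribbon graph, and its thickening is $\Sigma_A$. The empty outgoing slots are the \textbf{stops}.

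Along the boundary one follows a path of $A$ up to an empty outgoing slot, then an anti-path backwards up to an empty incoming slot, and so on. So a boundary component $B$ with $n(B)$ stops is of one of three kinds:
\begin{itemize}
\item \textbf{fully marked}: $n(B)=0$ and $B$ runs along a primitive complete path of $A$;
\item \textbf{unmarked}: $n(B)=0$ and $B$ runs backwards along a primitive complete anti-path;
\item $n(B)\geq1$ and $B$ alternates between $n(B)$ paths of $A$ and $n(B)$ reversed anti-paths, which may be trivial.
\end{itemize}
Inspecting the slots at the two ends of a pair shows that the components with exactly one stop correspond to the reduced pairs without extensions.

If $q_i$ are the paths and $p_i$ the anti-paths along $B$, we put
\[
[B]=\sum[q_i]-\sum[p_i],\qquad |B|=\big|[B]\big|,\qquad l(B)=\sum l(p_i),\qquad \omega(B)=l(B)+|B|-n(B).
\]
This normalisation of the winding number agrees with \cite{BSW}. For a component with one stop, the number called $\omega$ in \cite[Theorem A]{Op} is our $\omega(B)+1$. The definitions give
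\begin{equation}\label{eq:active}
B\text{ is active}\iff |B|<0\ \text{ and }\ (n(B),\omega(B))\in\{(1,1),(0,2),(0,1)\}.
\end{equation}

\begin{lem}\label{lem:indep}
The linear relations among the classes $[B]$ are the multiples of $\sum_B[B]=0$. Any proper subfamily of these classes is part of a basis of $\Lambda$. If some component has negative degree, this applies to the family of all $[B]$ with $|B|\leq0$.
\end{lem}
\begin{proof}
The $[B]$ are the boundary classes of a compact connected oriented surface in $\Ho_1(\Sigma_A,\mathbb Z)=\Ho_1(Q,\mathbb Z)$, and this group is a direct summand of $\Lambda$. This gives the first two claims. The last follows from $\sum_B|B|=0$.
\end{proof}

\section{Hochschild cohomology of graded gentle algebras}

\subsection{Cochains and weights}
Let $\sigma A$ be the suspension of $A$. Let $C^{n,t}$ be the space of linear maps $(\sigma A)^{\otimes n}\to\sigma A$ whose underlying map $A^{\otimes n}\to A$ has degree $t$. We call $n$ the \textbf{arity}, $t$ the \textbf{internal degree} and $n+t$ the \textbf{degree}. Put $f\circ g=\sum f(\id^{\otimes i}\otimes g\otimes\id^{\otimes j})$, evaluated with Koszul signs, and let $[-,-]$ be its graded commutator. The differential is $d=[m_2,-]$, where $m_2(\sigma a,\sigma b)=(-1)^{|a|}\sigma(ab)$. Its cohomology is $\HH^{n,t}=\HH^{n,t}(A,A)$. From now on we omit $\sigma$.

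As $A$ is $\Lambda$-graded, a cochain $f$ has components $f_\chi$, $\chi\in\Lambda$, where $f_\chi$ raises weights by $\chi$ and has internal degree $|\chi|$. For any subset of $\Lambda$, the cochains supported on it form a direct summand of $C$.

A cochain is \textbf{normalised} if it comes from an $E$-bimodule map $J^{\otimes_En}\to A$ through the projection $A\to J$. These cochains form a subcomplex $\overline C$ which is closed under substitution and cup product. Restricting them to the tensors $\alpha_1\otimes\dots\otimes\alpha_n$ with $\alpha_1\cdots\alpha_n$ an anti-path gives a map to Bardzell's complex $K$ \cite{Ba}. It has the pairs as a basis, with $(p,q)$ of arity $l(p)$ and weight $[q]-[p]$. Its differential sends a pair to a signed sum of its left and right extensions. The maps $C\leftarrow\overline C\to K$ are induced by homotopy equivalences of $\Lambda$-graded bimodule resolutions. Hence they are homotopy equivalences compatible with weights.

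\subsection{A basis}
The following is the computation of \cite{Op,BSSWW}. The exact parities and arities matter below, so we include a proof. It is a shortened form of the decomposition argument in \cite{Op}.

\begin{prp}\label{prp:basis}
The space $\HH^{\bullet,\bullet}$ is the direct sum of $\kk\cdot 1$, of $\Ho^1(\Sigma_A,\kk)\subseteq\HH^{1,0}$, both of weight $0$, and of the lines spanned by the following classes.
\begin{enumerate}
\item For each $B$ with one stop, a class $x_B$ of weight $[B]$, arity $l(B)$ and degree $\omega(B)+1$.
\item For each $B$ without stops, each $j\geq1$ such that $j\omega(B)$ is even or $\chr\kk=2$, and $\varepsilon\in\{0,1\}$, a class $\cN^\varepsilon_j(B)$ of weight $j[B]$, arity $jl(B)+\varepsilon$ and degree $j\omega(B)+\varepsilon$.
\end{enumerate}
\end{prp}
\begin{proof}
Every pair arises from a reduced one by extensions. No pair can be extended twice on the same side, since the product of the two new arrows would lie both in and outside $I$. We sort the reduced pairs into three classes.

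The pairs $(e_x,e_x)$ and their extensions $(\alpha,\alpha)$ span a summand of $K$. It is the cellular cochain complex of $Q$, and gives $\kk\cdot1\oplus\Ho^1(\Sigma_A,\kk)$.

Next let $u=\alpha_1\cdots\alpha_l$ be the anti-path of an unmarked component $B$, and put $w=j\omega(B)$. Consider the $l$ pairs $(c,e)$ with $c$ a rotation of $u^j$ and $e$ trivial. The left extension of each is the right extension of the neighbouring one. With their $l$ extensions they therefore span a summand $\kk^l\to\kk^l$. Its differential is
\begin{equation}\label{eq:circle}
(d\phi)_i=\phi_i-(-1)^{w(|\alpha_i|-1)}\phi_{i+1},\qquad i\in\mathbb Z/l.
\end{equation}
The product of the signs $(-1)^{w(|\alpha_i|-1)}$ is $(-1)^{w\omega(B)}=(-1)^w$. So the kernel and the cokernel are one-dimensional if $(-1)^w=1$ in $\kk$, and zero otherwise. A fully marked component gives a summand of the same shape on the pairs $(e,c)$. There the cocycle condition is $z\alpha=(-1)^{w|\alpha|}\alpha z$, and the product of the signs is again $(-1)^w$. This gives (2).

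Let $(p,q)$ be any other reduced pair. It has at most one left extension, by $\alpha$ say, and at most one right extension, by $\beta$. If both exist, then $(\alpha p\beta,\alpha q\beta)$ is a pair. This is clear if $p$ and $q$ are non-trivial. If $q$ is trivial and $\alpha\beta\in I$, then $\beta$ is the leftmost arrow of $p$, so $p$ is complete, which is excluded. The case of trivial $p$ is dual. In the same way, a left extension of $(p,q)$ is not a right extension of any pair, and vice versa. So $(p,q)$ and its iterated extensions span a summand $\kk$, $\kk\to\kk$ or $\kk\to\kk^2\to\kk$, with all matrix entries $\pm1$. The last two are acyclic. The first occurs when $(p,q)$ has no extension, and gives (1).
\end{proof}

\subsection{Coordinates at an unmarked component}
Let $B$ be unmarked with $|B|<0$ and anti-path $\alpha_1\cdots\alpha_l$, with indices in $\mathbb Z/l$. A \emph{segment} is a tensor $\alpha_r\otimes\alpha_{r+1}\otimes\cdots$. Let $\phi$ be a normalised cochain of weight $j[B]$. For weight reasons it vanishes on segments of length less than $jl$. If its arity is $jl$, it sends the segment starting at $\alpha_r$ to a scalar $\phi_r$ times a trivial path. If its arity is $jl+1$, it sends that segment to $\phi_r\alpha_r$.

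Suppose that $j\omega(B)$ is even or $\chr\kk=2$. By Lemma~\ref{lem:indep}, the $\cN_j^\varepsilon=\cN^\varepsilon_j(B)$ are the only basis classes of weight $j[B]$. By \eqref{eq:circle} we may scale them so that the following holds.
\begin{itemize}
\item A cocycle of arity $jl$ has all $\phi_r$ equal, and its class is $\phi_r\,\cN^0_j$.
\item A cocycle of arity $jl+1$ has class $(\sum_r\phi_r)\,\cN^1_j$.
\end{itemize}
Let $\psi$ be normalised of weight $j[B]$ and arity $jl+1$, and put $\bar\psi=\sum_r\psi_r$. Inserting $\psi$ creates no signs and turns a segment into a multiple of a shorter one. Summing over the positions gives, for normalised $\phi$ of weight $i[B]$,
\begin{equation}\label{eq:insert}
(\phi\circ\psi)_r=\begin{cases} i\,\phi_r\bar\psi&\text{if $\phi$ has arity $il$,}\\ \phi_r(i\bar\psi+\psi_r)&\text{if $\phi$ has arity $il+1$.}\end{cases}
\end{equation}
Inserting a cochain of weight $j[B]$ and arity $jl$ into a normalised cochain gives zero on segments, because its values there lie in $E$. We recover the formulas of \cite[Theorem B]{Op}:
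\begin{equation}\label{eq:bracket}
[\cN^0_i,\cN^1_j]=i\,\cN^0_{i+j},\qquad[\cN^1_i,\cN^1_j]=(i-j)\,\cN^1_{i+j}.
\end{equation}
Finally, $\theta\in\Ho^1(\Sigma_A,\kk)$ is represented by a derivation $q\mapsto\theta([q])q$. So $[\theta,y]=\theta(\chi)y$ for every class $y$ of weight $\chi$.

\section{Minimal $A_\infty$-structures}

\subsection{Obstruction theory}
A \textbf{minimal structure} on $A$ is a sum $m=m_2+m_3+\cdots$ with $m_n\in C^{n,2-n}$ and $m\circ m=0$, where $m_2$ is the given product. A \textbf{gauge transformation} is a sequence $f=(\id,f_2,f_3,\dots)$ with $f_n\in C^{n,1-n}$. There is a unique structure $f_*m$ for which $f$ is an $A_\infty$-morphism $m\to f_*m$. Every $A_\infty$-algebra with cohomology $A$ is quasi-isomorphic to some $(A,m)$, and quasi-isomorphic minimal algebras are $A_\infty$-isomorphic. We use the following standard facts, valid in every characteristic; see \cite{LH,Po,Se}.
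\begin{itemize}
\item[(O1)] The relation of arity $n+1$ reads $dm_n=\Phi_n$, where $\Phi_n=-\sum m_i\circ m_j$ over $i,j\geq3$ with $i+j=n+2$. If the relations of lower arity hold, then $\Phi_n$ is a cocycle.
\item[(O2)] The equation of arity $n+1$ for $f\colon m\to m'$ reads $df_n=m_{n+1}-m'_{n+1}+\Psi_n$. Here $\Psi_n$ is a sum of composites of lower components of $f$, $m$ and $m'$, and vanishes if $f_2=\dots=f_{n-1}=0$.
\item[(O3)] Let $F$ be a morphism of minimal $A_\infty$-algebras and $n\geq2$. Let $h$ be a cochain of arity $n-1$ and internal degree $1-n$ with values in the target. Then there is a homotopic morphism $F'$ with $F'_i=F_i$ for $i<n$ and $F'_n=F_n+dh$.
\end{itemize}

\subsection{Separating the boundary components}
Let $\cB$ be the set of components with at most one stop and $|B|<0$. For $B\in\cB$ put $\chi_B=2[B]$ if $B$ has no stop, $\omega(B)$ is odd and $\chr\kk\neq2$. Otherwise put $\chi_B=[B]$. By Lemma~\ref{lem:indep} the $\chi_B$ freely generate a monoid $M\subseteq\Lambda$, which has finitely many elements of each degree. Proposition~\ref{prp:basis} gives
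\begin{equation}\label{eq:rays}
\text{every weight of }\HH^{\bullet,t}\text{ with }t<0\text{ lies in }\mathbb N\chi_B\text{ for some }B\in\cB.
\end{equation}
A structure $m$ is \textbf{adapted} if all $m_n$ with $n\geq3$ are normalised and supported on $M$. A gauge transformation $f$ is adapted if the same holds for all $f_n$ with $n\geq2$.

\begin{lem}\label{lem:adapted}
Every minimal structure is gauge equivalent to an adapted one. Two gauge equivalent adapted structures are related by an adapted gauge transformation.
\end{lem}
\begin{proof}
Let $D$ be the complex of normalised cochains of negative internal degree supported on $M$. It is closed under substitution and cup product. By \eqref{eq:rays} the quotient $C^{\bullet,<0}/D$ is acyclic. So for $x\in C^{\bullet,<0}$, the condition $dx\in D$ implies $x\in D+dC$.

Suppose that $m_3,\dots,m_{n-1}\in D$. Then $dm_n\in D$ by (O1). By (O2), a gauge transformation with a single higher component $f_{n-1}$ moves $m_n$ into $D$ and leaves the lower terms unchanged. The composite of these transformations converges in each arity.

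Now let $f\colon m\to m'$ relate adapted structures, and suppose that $f_2,\dots,f_{n-1}\in D$. Then $df_n\in D$ by (O2), and (O3) moves $f_n$ into $D$. This process also converges.
\end{proof}

For an adapted $m$ or $f$, let $m^B$ or $f^B$ be the part with weights in $\mathbb N\chi_B$. A sum of elements of $M$ lies in $\mathbb N\chi_B$ only if every summand does. Hence $m^B$ is a minimal structure and $(f_*m)^B=(f^B)_*m^B$. Let $\cM(B)$ be the set of adapted structures supported on $\mathbb N\chi_B$, modulo adapted gauge transformations with that support.

\begin{lem}\label{lem:split}
The map $m\mapsto(m^B)_B$ induces a bijection from the set of gauge equivalence classes of minimal structures to $\prod_{B\in\cB}\cM(B)$. If $m^B$ is gauge trivial for all $B$ outside a subset $S\subseteq\cB$, then the class of $m$ has an adapted representative supported on $M_S=\sum_{B\in S}\mathbb N\chi_B$.
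\end{lem}
\begin{proof}
The map is well defined by Lemma~\ref{lem:adapted}. Call a weight in $M$ \emph{mixed} if it lies in no $\mathbb N\chi_B$. By \eqref{eq:rays}, $\overline C$ is acyclic in mixed weights.

Given structures $m^B$, we construct $m_n$ by induction on $n$. Its components in $\mathbb N\chi_B$ are prescribed and satisfy (O1). The mixed components of $\Phi_n$ are cocycles, hence coboundaries, so (O1) can be solved in mixed weights too. If $m^B=m_2$ for all $B\notin S$, then $\Phi_n$ is supported on $M_S$ by induction, and we choose $m_n$ with the same support.

For injectivity let $m'^B=(f^B)_*m^B$ for all $B$. Applying $\id+\sum_B(f^B-\id)$ to $m$, we may assume that $m^B=m'^B$ for all $B$. The term of lowest arity in $m-m'$ is then a cocycle with mixed weights, so it is the coboundary of a normalised cochain with mixed weights. The corresponding gauge transformation removes this term and changes no $m^B$. We iterate.
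\end{proof}

\subsection{The contribution of one component}

\begin{prp}\label{prp:local}
Let $B\in\cB$. If $B$ is not active, then $\cM(B)$ is a point. If $B$ is active, then $\cM(B)\cong\cM_B$.
\end{prp}
\begin{proof}
Write a structure as $m_2+\mu^1+\mu^2+\cdots$, where $\mu^j$ has weight $j\chi_B$. By (O1) and (O2), the obstruction to choosing $\mu^j$ is a class of degree $3$ and weight $j\chi_B$. Two choices which differ by a coboundary are related by a gauge transformation fixing the lower terms. If $B$ is not active, then by Proposition~\ref{prp:basis} and \eqref{eq:active} there is no class of degree $2$ in these weights, so $\cM(B)$ is a point.

Let $B$ be active, and exclude for now type (III) in characteristic $2$. In weight $\chi_B$ the classes of degree $2$ form a line, spanned by $x_B$, $\cN^0_1$ or $\cN^0_2$ according to the type. In the weights $j\chi_B$ with $j\geq2$ there are no classes of degree $2$ or $3$. So the class of the cocycle $\mu^1$ is a complete invariant, and every value occurs. In type (I), with pair $(p,q)$, this scalar is the coefficient of $q$ in the value of $\mu^1$ on the arrows of $p$. In the other types it is the common value $b$ of the $(\mu^1)_r$. In type (III) we record it as the polynomial $X^2-b$. Since $\chr\kk\neq2$, every element of $\cM_B$ has exactly one representative of this form.

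Now let $B$ be of type (III) and $\chr\kk=2$, and put $l=l(B)$. The classes of weight $j[B]$ have degrees $j$ and $j+1$. The cochains $\mu^1$ and $\mu^2$ have arities $l+1$ and $2l$. Put
\[
a_r=(\mu^1)_r,\qquad a=\sum_r a_r,\qquad b_r=(\mu^2)_r,\qquad P_r=X^2+aX+b_r.
\]

\emph{Existence.} Choose a cocycle $\mu^1$ with any given $a$. By \eqref{eq:insert}, the obstruction in weight $2[B]$ is $\cN^1_2$ times
\[
\sum_ra_r(a+a_r)=a^2+\sum_ra_r^2=0.
\]
So $\mu^2$ exists, and adding a cocycle gives $b_1$ any prescribed value. The obstruction in weight $3[B]$ is $\cN^0_3$ times $(\mu^2\circ\mu^1+\mu^1\circ\mu^2)_r=2b_ra=0$. Higher weights contain no classes of degree $3$. Thus every monic quadratic polynomial occurs as $P_1$.

\emph{Invariance.} The relation of weight $2[B]$ gives $b_r+b_{r+1}=a_r(a+a_r)$, that is, $P_{r+1}(X)=P_r(X+a_r)$. So the translation class of $P_r$ is independent of $r$. Let $f=\id+f^1+f^2+\cdots$ be an adapted gauge transformation from $m$ to $m'$, with $f^j$ of weight $j[B]$. Then $f^1$ has arity $l$; put $c_r=(f^1)_r$. The cochain $f^2$ has arity $2l-1$ and vanishes on segments. In weight $[B]$ the morphism equation gives $a'_r=a_r+c_r+c_{r+1}$, so $a'=a$. In weight $2[B]$, the only terms which can be non-zero on segments are $\mu^2$, $\mu'^2$, $f^1\circ\mu^1$ and $m_2(f^1\otimes f^1)$. Hence
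\begin{equation}\label{eq:AS}
b'_r=b_r+ac_r+c_r^2,\qquad\text{that is,}\qquad P'_r(X)=P_r(X+c_r).
\end{equation}

\emph{Completeness.} Suppose that $m$ and $m'$ have the same translation class. Then $a=a'$, so after a gauge transformation $\mu^1=\mu'^1$. Choose $c$ with $P'_1(X)=P_1(X+c)$, and a normalised cocycle $f^1$ of class $c\,\cN^0_1$. The gauge transformation $\id+f^1$ fixes $\mu^1$, and by \eqref{eq:AS} it achieves $b_1=b_1'$. Now $\mu^2-\mu'^2$ is a cocycle with zero class, and there are no classes of degree $2$ in higher weights. So $m$ and $m'$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}\textup{(1)}]
Active components lie in $\cB$ by \eqref{eq:active}. Combine Lemma~\ref{lem:split} and Proposition~\ref{prp:local}.
\end{proof}

\section{The classification up to quasi-isomorphism}

\noindent It remains to determine how the graded automorphisms of $A$ act on gauge equivalence classes. If there is no active component, there is only one class. So in this section we assume that there is one. Then $I\neq0$ and $Q$ has at least two arrows.

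\subsection{Automorphisms}
The torus $T=\operatorname{Hom}(\Lambda,\kk^\times)$ acts on $A$ by rescaling arrows. We call the elements of $T\rtimes\Aut(Q,I)$ \textbf{monomial} automorphisms. Let $\hat A$ be the degreewise $J$-adic completion of $A$, whose homogeneous elements are formal sums of paths of one degree.

Let $M_0$ be the monoid generated by the $[B]$ with $|B|=0$ and $\len[B]\geq0$. By Lemma~\ref{lem:indep}, these classes and the generators of $M$ together are linearly independent. Let $U$ be the set of continuous algebra endomorphisms of $\hat A$ of the form $\id+\sum_{0\neq\chi\in M_0}\psi_\chi$. It is a group, because the geometric series for the inverse is finite in each weight. The following lemma is a graded variant of decompositions found in \cite{AG,Fo}.

\begin{lem}\label{lem:aut}
Every graded automorphism $\varphi$ of $A$ preserves $J$. Its extension to $\hat A$ has the form $\gamma\circ\Ad(g)\circ\psi$, where $\gamma$ is monomial, $\Ad(g)$ is conjugation by a unit $g\in\hat A^0$, and $\psi\in U$.
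\end{lem}
\begin{proof}
\emph{Step 1: the ideal $J$.} A one-dimensional ungraded module is either a vertex simple, or a loop $\beta$ with $\beta^2\neq0$ acts on it by a non-zero scalar. Such a loop annihilates all other arrows on both sides. It therefore commutes with all of $A$, and $A[\beta^{-1}]=\kk[\beta^{\pm1}]$. So a module of the second kind is an isolated vertex with one loop in the Ext-quiver of one-dimensional modules. The vertex simples form the only component with more than one arrow. Hence $\varphi$ permutes them and preserves the intersection $J$ of their annihilators.

\emph{Step 2: the linear part.} Let $\varphi_0$ be the induced automorphism of $\operatorname{gr}_JA=A$. It permutes the vertices and is linear on arrows. The relations through one vertex are spanned by at most two tensors $\beta\otimes\alpha$ and $\beta'\otimes\alpha'$, with $\alpha\neq\alpha'$ and $\beta\neq\beta'$. The only decomposable tensors in this span are the multiples of these two. So $\varphi_0$ permutes, up to scalars, the arrows which occur in a relation.

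Call the other arrows \emph{free}. Two free arrows cannot be parallel, since $Q$ would then be the Kronecker quiver and $I=0$. Hence the image of a free arrow is a non-zero multiple of a free arrow plus possibly a multiple of a parallel arrow which is not free. After dividing by a monomial automorphism, $\varphi_0$ fixes the vertices and the non-free arrows, and sends each free arrow $\alpha$ to $\alpha+\lambda\beta$ for some scalar $\lambda$ and arrow $\beta\neq\alpha$. If $\lambda\neq0$, then $(\alpha,\beta)$ is a reduced pair without extensions, so its weight is a generator of $M_0$. Thus $\varphi_0\in U$.

\emph{Step 3: higher terms.} Let $\varphi'$ be a continuous graded automorphism of $\hat A$ such that $\varphi'-\id$ raises lengths by at least $j\geq1$. Its part which raises lengths by exactly $j$ is a derivation of $A$ of degree $0$. By Proposition~\ref{prp:basis}, this derivation is the sum of some $[a,-]$, with $a\in A^0$ of length $j$, and a combination of derivations given by pairs $(\alpha,q)$ of the following two kinds. Either $(\alpha,q)$ represents $x_B$, and then $\alpha$ is free. Or it represents $\cN^1_i(B)$ with $B$ fully marked, and then $q$ begins and ends with $\alpha$. In both cases $[B]\in M_0$, and the substitution $\alpha\mapsto\alpha+\lambda q$ respects the relations and defines an element of $U$.

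So $\varphi'=\Ad(1+a)\,\psi'\varphi''$, where $\psi'\in U$ agrees with the identity below order $j$, and $\varphi''-\id$ raises lengths by at least $j+1$. Apply this repeatedly, starting from $\varphi\varphi_0^{-1}$, and collect the inner factors on the left using $\psi\Ad(g)=\Ad(\psi(g))\psi$. The products converge and give the claim.
\end{proof}

\subsection{Isomorphisms of minimal structures}
Monomial automorphisms send adapted structures to adapted structures.

\begin{prp}\label{prp:iso}
If two adapted structures $m$ and $m'$ are $A_\infty$-isomorphic, then $m$ is gauge equivalent to the image of $m'$ under a monomial automorphism.
\end{prp}
\begin{proof}
Let $F\colon(A,m)\to(A,m')$ be an isomorphism. By Lemma~\ref{lem:aut}, after transporting $m'$ by a monomial automorphism we have $F_1=\Ad(g)\psi$ with $\psi\in U$. Each $m'_n$ has finitely many weights, so $m'$ extends continuously to $\hat A$.

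There is an $A_\infty$-automorphism of $(\hat A,m')$ with linear part $\Ad(g)^{-1}$. To see this, choose a unital dg model $R$ and a cocycle representing $g$. Multiplication by this cocycle is a quasi-isomorphism of the right module $R$. The triangular endomorphisms of its cone form a dg algebra with two projections to $R$. Both are quasi-isomorphisms, and on cohomology they differ by conjugation with $g$.

Let $m''_n=\psi^{-1}m'_n\psi^{\otimes n}$. This is a continuous structure on $\hat A$, supported on $M+M_0$, with $m''_2=m_2$. Composing $F$ with the automorphism above and with $\psi^{-1}$ gives a morphism $G\colon(A,m)\to(\hat A,m'')$ whose linear part is the inclusion.

The Hochschild complex of $A$ with coefficients in $\hat A$ is, in each bidegree, the product of the weight spaces of $C$. By \eqref{eq:rays}, its part of negative internal degree with weights outside $M+M_0$ is acyclic. Suppose that $G_2,\dots,G_{n-1}$ are supported on $M+M_0$. Then the part of $G_n$ outside $M+M_0$ is a cocycle by (O2), and we remove it by (O3). In the limit, all of $G$ is supported on $M+M_0$.

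By linear independence, a sum of elements of $M+M_0$ lies in $M$ only if every summand does. So the parts of $m''$ and $G$ with weights in $M$ satisfy the morphism equations on their own. The former is $m'$. The latter has finitely many weights in each arity, so it takes values in $A$. It is therefore a gauge transformation $m\to m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}\textup{(2)}]
By Proposition~\ref{prp:iso}, the quasi-isomorphism classes are the orbits of $T\rtimes\Aut(Q,I)$ on $\prod\cM_B$. An element $\tau\in T$ multiplies $m_\chi$ by $\tau(\chi)$. By Lemma~\ref{lem:indep}, the scalars $\tau_B=\tau([B])$ for active $B$ can be prescribed independently. In types (I) and (II) the invariant is multiplied by $\tau_B$, which leaves two orbits, labelled $0$ and $1$. In type (III) the polynomial $P(X)$ becomes $\tau_B^2P(X/\tau_B)$. Two monic quadratic polynomials are related by such a rescaling and a translation exactly when the algebras $\kk[X]/(P)$ are isomorphic. So the $T$-orbits are the decorations. The invariants in Proposition~\ref{prp:local} do not depend on a starting arrow, so $\Aut(Q,I)$ acts by permuting the components.
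\end{proof}

\section{Hochschild cohomology of $A_\infty$-algebras with gentle cohomology}

\noindent Let $S$ be the set of filled components of $\cA=(A,m)$. Let $\overline H\subseteq\HH^{\bullet,\bullet}$ be spanned by the unit, by $\Ho^1(\Sigma',\kk)$, and by the classes of Proposition~\ref{prp:basis} attached to components outside $S$. The precise form of Theorem~\ref{thmB} is the following.

\begin{thm}
For every $i$ there is an isomorphism $\HH^i(\cA,\cA)\cong\prod_n\overline H^{\,n,i-n}$.
\end{thm}
\begin{proof}
Both sides commute with finite field extensions, and every inseparable decoration becomes $\kk[X]/(X^2)$ after such an extension. So we may assume that $m^B$ is gauge trivial for $B\notin S$. By Lemma~\ref{lem:split} we may take $m$ adapted and supported on $M_S$.

Choose a contraction of $(C,d)$ onto its cohomology which preserves weights. The perturbation $[m-m_2,-]$ raises the arity by at least two. By the perturbation lemma \cite{Cr}, $\HH^\bullet(\cA,\cA)$ is the cohomology of $H^i=\prod_n\HH^{n,i-n}$ for a differential $\partial=\sum_{0\neq\chi\in M_S}\partial_\chi$. The map $\partial_\chi$ raises weights by $\chi$ and arities by $1-|\chi|\geq2$. Moreover $\partial_{\chi_B}$ is the bracket with the class of $m_{\chi_B}$. Let $H_B$ be the span of the classes attached to $B$, and put $H_S=\bigoplus_{B\in S}H_B$.

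\emph{The image of $\partial$ lies in $H_S$.} Let $y$ be a basis class, of weight $j_1[B_1]$ with $j_1\geq0$, and let a basis class $z$ occur in $\partial_\chi y$. Then $z$ has arity at least two, so it is attached to a component $B_0$ and has weight $j_0[B_0]$ with $j_0\geq1$. Suppose that $B_0\notin S$. In the relation $j_1[B_1]+\chi-j_0[B_0]=0$ some component in $S$ has a positive coefficient. By Lemma~\ref{lem:indep} all components do. Hence $B_1=B_0$ and $j_1>j_0$. By Proposition~\ref{prp:basis} the arity of $z$ then exceeds that of $y$ by at most one, a contradiction. Lemma~\ref{lem:indep} also shows that each $H_B$ with $B\in S$ is a subcomplex.

\emph{For $B\in S$, the cohomology of $H_B$ is a line in degree $2$.} This is clear in type (I). Consider type (II), or type (III) with $\chr\kk\neq2$, and write $\chi_B=\kappa[B]$. Then $H_B$ has the basis $\cN^0_{\kappa j}$, $\cN^1_{\kappa j}$, in degrees $2j$ and $2j+1$, for $j\geq1$. Since $\partial$ raises weights, $\partial\cN^0_{\kappa j}=0$. By \eqref{eq:bracket}, $\partial\cN^1_{\kappa j}$ is a non-zero multiple of $\cN^0_{\kappa(j+1)}$. Only $\cN^0_\kappa$ survives.

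In type (III) with $\chr\kk=2$, separability means $a\neq0$. By \eqref{eq:bracket},
\[
\partial_{[B]}\cN^0_j=ja\,\cN^0_{j+1},\qquad\partial_{[B]}\cN^1_j=(j+1)a\,\cN^1_{j+1}.
\]
The cohomology of $\partial_{[B]}$ is spanned by $\cN^1_1$. Since $H_B$ is finite-dimensional in each degree, filtering by weight shows that the cohomology of $\partial$ is a line in degree $2$, detected by the coefficient of $\cN^1_1$.

In every case this line is detected in weight $\chi_B$, where $\partial\theta$ is $-\theta(\chi_B)$ times the class of $m_{\chi_B}$, for $\theta\in\Ho^1(\Sigma_A,\kk)$. Consider the long exact sequence of $H_S\subseteq H$. The quotient $H/H_S$ has zero differential. The connecting map can be non-zero only in degree $1$. On $\Ho^1(\Sigma_A,\kk)$ it is, up to non-zero scalars, the map $\theta\mapsto(\theta([B]))_{B\in S}\in\kk^S$. This map is surjective by Lemma~\ref{lem:indep}, and its kernel is $\Ho^1(\Sigma',\kk)$. The theorem follows.
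\end{proof}

\begin{cor}\label{cor:fuk}
Let $\Sigma$ be a connected graded marked surface in the sense of \cite{HKK}, with or without stops, which has a full arc system whose polygons have at least three sides. Then the Hochschild cohomology of its Fukaya category has the basis of Theorem~\ref{thmB}, with $\Sigma'=\Sigma$.
\end{cor}
\begin{proof}
By \cite[Section 3.3]{HKK}, the arc system defines a strictly unital minimal structure on a graded gentle algebra $A$, which is Morita equivalent to the Fukaya category. The surface $\Sigma_A$ is $\Sigma$ with a disc removed from each polygon. The new components are of type (II). The others have $l(B)=0$ and are not active. Each higher product comes from an immersed disc tiled by polygons, and its weight is the sum of their classes $[B]$. So the structure is adapted. On the sequence of angles of one polygon it returns $\pm$ an identity, so every new component is filled.
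\end{proof}

\section{Applications to intrinsic formality}\label{sec:formal}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Conditions (2) and (3) are equivalent by Proposition~\ref{prp:basis} and \eqref{eq:active}. An active component admits at least two decorations, and the decoration of the trivial structure is fixed by $\Aut(Q,I)$. So by Theorem~\ref{thmA}(2) there is a single quasi-isomorphism class exactly when there is no active component.
\end{proof}

\begin{exa}\label{exa:one}
Let $Q$ have arrows $\gamma\colon1\to2$, $\beta\colon2\to3$, $\alpha\colon3\to4$ of degree $0$ and $\delta\colon1\to4$ of degree $-1$, and let $I=(\alpha\beta,\beta\gamma)$. The algebra $A$ is smooth and proper, and there is no unmarked component. The pair $(\alpha\beta\gamma,\delta)$ is a component of type (I), so $A$ is not intrinsically formal. Concretely, $m_3(\alpha,\beta,\gamma)=\delta$ is a non-zero Massey product without indeterminacy. This disproves the conjecture in \cite[Remark 4.2]{Op}.

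Now let $A'$ be the ungraded algebra with arrows $1\to2\to3$, $1\to3$ and $2\to4$, whose only relation is the path $1\to2\to3$. It has no active component, so it is intrinsically formal. Both $\Sigma_A$ and $\Sigma_{A'}$ are annuli, with one stop on a component of winding number $1$ and three stops on the other component. In genus zero these data determine the perfect derived category of a smooth graded gentle algebra \cite{LP}. So $A$ and $A'$ are derived equivalent, and intrinsic formality is not a derived invariant.
\end{exa}

\begin{exa}
Let $Q$ be the oriented $2$-cycle with arrows $\alpha,\beta$, and let $I=(\alpha\beta,\beta\alpha)$. One boundary component has two stops. The other is unmarked, with $l=2$ and $\omega=2-|\alpha|-|\beta|$. So the hypothesis of \cite[Theorem C]{Op} holds. If $|\alpha|=|\beta|=0$, then $\omega=2$, but $A$ is intrinsically formal, as is every algebra concentrated in degree zero. If $|\alpha|+|\beta|=1$, then $\omega=1$, but $A$ is not intrinsically formal. In this case the $A_\infty$-algebras with cohomology $A$ are classified by the two-dimensional $\kk$-algebras, so over $\mathbb Q$ there are infinitely many.
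\end{exa}

\begin{rem}
The converse of Kadeishvili's criterion does not extend to string algebras. Take an arrow $\alpha\colon x\to y$ of degree $0$, a loop $u$ at $y$ of degree $-2$ and a loop $v$ at $x$ of degree $2$, and let all paths of length two vanish. The normalised cochains of degree $2$ and arity at least $3$ are the combinations of $\phi_i=(u^i\alpha v^{3i-1},\alpha)$, $i\geq1$. These are cocycles. They are not coboundaries, since a coboundary only involves pairs $(p,\alpha)$ with $p=u^j\alpha$ or $p=\alpha v^j$. So $\HH^{4i,2-4i}\neq0$ for all $i\geq1$.

By the proof of Lemma~\ref{lem:adapted}, every minimal structure is gauge equivalent to a normalised one, $m_2+\sum\lambda_i\phi_i$. If $i$ were the least index with $\lambda_i\neq0$, then the lowest term of $m\circ m$ would be $\pm\lambda_i^2(u^{2i}\alpha v^{6i-2},\alpha)\neq0$. Hence all $\lambda_i$ vanish, and this algebra is intrinsically formal.
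\end{rem}

\end{document}
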